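\documentclass[12pt,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amssymb}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conjecture}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\link}{\operatorname{link}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}

\title[Erd\H{o}s-Ko-Rado for near-cones]{A counting proof of the
Erd\H{o}s-Ko-Rado theorem for near-cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Woodroofe used algebraic shifting to show that, in a near-cone of depth at
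least $2r-1$, no intersecting family of $r$-element faces is larger than the
family of those containing the apex. We give a short, self-contained proof
by one double count and one induction. The proof needs only that every facet
has at least $2r$ vertices. It therefore also establishes the bound
conjectured by Borg for all near-cones, and the bound conjectured by Holroyd
and Talbot for all graphs with an isolated vertex.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$r$-family} is a family of $r$-element sets, and it is
\emph{intersecting} if no two of its members are disjoint. Erd\H{o}s, Ko,
and Rado \cite{EKR} proved that for $n\geq2r$, an intersecting $r$-family on
$n$ points has at most $\binom{n-1}{r-1}$ members. This is the number of
$r$-sets through one point.

The same question can be asked inside any \emph{simplicial complex}
$\Delta$, that is, any finite family of finite sets (\emph{faces}) closed
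under taking subsets. Maximal faces are \emph{facets}, faces of cardinality
$r$ are \emph{$r$-faces}, and $f_{r}(\Delta)$ counts the $r$-faces. The
\emph{link} of a face $\sigma$ is the complex
\[
\link_{\Delta}\sigma=\{\tau\setminus\sigma\,:\,\sigma\subseteq\tau\in\Delta\},
\]
so that a vertex $v$ lies in exactly $f_{r-1}(\link_{\Delta}v)$ of the
$r$-faces. Throughout, $r$ is a positive integer.

\begin{defn}
We call $\Delta$ \emph{$r$-EKR} if it has a vertex $v$ such that no
intersecting family of $r$-faces has more than $f_{r-1}(\link_{\Delta}v)$
members.
\end{defn}

Holroyd and Talbot posed the following conjecture for the complex $I(G)$ of
independent sets of a graph $G$, and Borg posed it in general.

\begin{conjecture}[Holroyd-Talbot \cite{HT}; Borg \cite{Borg}]\label{con:HTB}
A simplicial complex whose facets all have at least $2r$ vertices is
$r$-EKR.
\end{conjecture}

Borg \cite{Borg} settled the case of shifted complexes, and Hurlbert and
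Kamat \cite{HK} that of chordal graphs with an isolated vertex. Kupavskii
\cite{Kup} obtained the conclusion for arbitrary complexes, with $2r$
replaced by a bound of order $r\log^{2}r$. Many further cases are surveyed
in \cite{Hurl}.

A complex $\Delta$ is a \emph{near-cone} with \emph{apex} $v$ if
$(\sigma\setminus\{w\})\cup\{v\}\in\Delta$ whenever $w\in\sigma\in\Delta$.
The \emph{depth} of a complex over a field $F$ is the largest dimension of a
Cohen-Macaulay skeleton, or equivalently
\begin{equation}\label{eq:depth}
\depth_{F}\Delta=\max\{d\,:\,\tilde{H}_{i}(\link_{\Delta}\sigma;F)=0
\text{ for all }\sigma\in\Delta,\ i<d-|\sigma|\}.
\end{equation}
Our subject is the following theorem.

\begin{thm}[Woodroofe {\cite[Theorem 3.3]{Wood}}]\label{thm:Woodroofe}
Let $F$ be any field. Every near-cone $\Delta$ with
$\depth_{F}\Delta\geq2r-1$ is $r$-EKR.
\end{thm}

The proof in \cite{Wood} uses exterior algebraic shifting. It relies on
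theorems of Kalai, Duval, and Nevo, which describe the effect of this
operation on intersecting families, on depth, and on near-cones,
respectively. These reduce the problem to Borg's shifted case, which an
induction reduces in turn to the Erd\H{o}s-Ko-Rado Theorem. The later
extensions by Seyed Fakhari \cite{Fak} and by Bulavka and Woodroofe
\cite{BW} also use algebraic shifting, and we know of no earlier proof that
avoids it.

Our proof is by elementary counting. It involves no shifting of any kind,
and assumes no earlier result, not even the Erd\H{o}s-Ko-Rado Theorem. Depth
serves only to bound the size of a facet from below, so we in fact prove
Conjecture \ref{con:HTB} for every near-cone (Theorem \ref{thm:main}). This
stronger statement appears to be new.

\begin{rem}
Chv\'atal's conjecture, the counterpart of Conjecture \ref{con:HTB} for
faces of unrestricted size, was recently proved by Chang, Liu, and Liu
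\cite{CLL}; a short proof is in \cite{EFF}. We do not use these results.
\end{rem}

Section \ref{sec:Counting} contains the two counting lemmas, and Section
\ref{sec:Main} deduces the main theorem from them. Section \ref{sec:Appl}
gives consequences for graphs and for cross-intersecting families, and
Section \ref{sec:Questions} describes what the method leaves open.

\section*{Acknowledgements}

The argument owes several ideas to earlier work. The closest is the proof of
the Erd\H{o}s-Ko-Rado Theorem by Frankl and F\"uredi \cite{FF} from Katona's
intersecting shadow theorem \cite{Kat}. Section \ref{sec:Main} follows their
deduction, with Lemma \ref{lem:product} in place of Katona's theorem.
Proving a product inequality for four families by splitting at one element
is the method of Ahlswede and Daykin \cite{AD}. Choosing the element by
averaging over uniform families is a device used by Feder and Mihail
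\cite{FM} for balanced matroids. Lemma \ref{lem:degree} is a known form of
the local LYM inequality; see \cite[Section 3]{Kup}, and compare
\cite{Borg}.

\section{Counting}\label{sec:Counting}

For a family of sets $\cF$ and an element $x$, write
\[
\cF_{0}=\{S\in\cF\,:\,x\notin S\},\qquad
\cF_{1}=\{S\setminus\{x\}\,:\,x\in S\in\cF\}.
\]
If $\Delta$ is a complex whose facets all have at least $k$ vertices, then
$\Delta_{0}$ and $\Delta_{1}$ are subcomplexes whose facets all have at
least $k-1$ vertices. We allow a complex to have no faces, as happens for
$\Delta_{1}$ when $x$ is not a vertex.

\subsection{Faces through a vertex}

\begin{lem}\label{lem:degree}
Let $1\leq a\leq k$. If all facets of $\Delta$ have at least $k$ vertices,
then each element $x$ lies in at most $\frac{a}{k}f_{a}(\Delta)$ of the
$a$-faces.
\end{lem}

\begin{proof}
Say that $p$ of the $a$-faces contain $x$ and $q$ do not. A face of the
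first kind lies in a facet, so we can exchange $x$ for another vertex in at
least $k-a$ ways to get a face of the second kind. Each face of the second
kind arises at most $a$ times. Hence $(k-a)p\leq aq$, that is,
$kp\leq a(p+q)$.
\end{proof}

\subsection{Disjoint faces}

We will need to know that many faces are disjoint from some member of an
intersecting family. The statement suited to induction has two families, in
two complexes that may share vertices.

\begin{lem}\label{lem:product}
Let $a,b,k$ be nonnegative integers with $k\leq a+b$, and let $\Delta$ and
$\Sigma$ be complexes whose facets all have at least $k$ vertices. Let $\cA$
be a family of $a$-faces of $\Delta$ and $\cB$ a family of $b$-faces of
$\Sigma$, with $|A\cup B|\leq k$ for all $A\in\cA$ and $B\in\cB$. Put
\begin{align*}
\cC&=\{(k-b)\text{-faces of $\Delta$ disjoint from some member of }\cB\},\\
\cD&=\{(k-a)\text{-faces of $\Sigma$ disjoint from some member of }\cA\}.
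\end{align*}
Then $|\cA|\,|\cB|\leq|\cC|\,|\cD|$.
\end{lem}

\begin{proof}
We induct on $k$. We may assume that $\cA$ and $\cB$ are nonempty. Then
$a,b\leq k$, and the condition on facets makes $\cC$ and $\cD$ nonempty. If
$a=0$, then $b=k$, so that $\cA=\cC=\{\emptyset\}$ and $\cB\subseteq\cD$.
The case $b=0$ is symmetric. These cases include $k=0$, and from now on
$a,b\geq1$.

When $k=a+b$ we make a reduction. Here the condition on unions is automatic,
and every $a$-set is disjoint from some $b$-face of $\Sigma$, as is every
$b$-set from some $a$-face of $\Delta$. So the lemma for $\cA$ paired with
all $b$-faces of $\Sigma$, and for all $a$-faces of $\Delta$ paired with
$\cB$, reads
\begin{equation}\label{eq:full}
|\cA|\,f_{b}(\Sigma)\leq f_{a}(\Delta)\,|\cD|
\qquad\text{and}\qquad
f_{a}(\Delta)\,|\cB|\leq|\cC|\,f_{b}(\Sigma).
\end{equation}
The product of these inequalities gives the general case, and by symmetry it
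is enough to prove the first. Thus, when $k=a+b$, we may assume that $\cB$
consists of all $b$-faces of $\Sigma$, and $\cC$ of all $a$-faces of
$\Delta$.

\medskip\noindent\emph{Splitting at a vertex.}
Let $\lambda=|\cC||\cD|/(|\cA||\cB|)$, and suppose for a contradiction that
$\lambda<1$. For a vertex $x$ of either complex, let
$\alpha,\beta,\gamma,\delta$ be the proportions of members of
$\cA,\cB,\cC,\cD$ that contain $x$. We claim that
\begin{align}
\alpha(1-\beta)&\leq\lambda\,\gamma(1-\delta),\label{eq:10}\\
(1-\alpha)\beta&\leq\lambda\,(1-\gamma)\delta,\label{eq:01}\\
\alpha\beta&\leq\lambda\,(1-\gamma)(1-\delta)
\qquad\text{if }k<a+b.\label{eq:11}
\end{align}
Each comes from the lemma for $k-1$. The condition on unions is inherited,
since in each case $x$ is removed from a union that contained it.

For \eqref{eq:10}, use $\cA_{1}\subseteq\Delta_{1}$ and
$\cB_{0}\subseteq\Sigma_{0}$, with set sizes $a-1$ and $b$. A
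$(k-1-b)$-face of $\Delta_{1}$ disjoint from a member of $\cB_{0}$ remains
so when $x$ is added, and hence lies in $\cC_{1}$. A $(k-a)$-face of
$\Sigma_{0}$ disjoint from $A\setminus\{x\}\in\cA_{1}$ is disjoint from $A$,
and hence lies in $\cD_{0}$. Therefore
$|\cA_{1}||\cB_{0}|\leq|\cC_{1}||\cD_{0}|$, and dividing by $|\cA||\cB|$
gives \eqref{eq:10}. Inequality \eqref{eq:01} is symmetric.

For \eqref{eq:11}, use $\cA_{1}\subseteq\Delta_{1}$ and
$\cB_{1}\subseteq\Sigma_{1}$, as we may since $k-1\leq(a-1)+(b-1)$. A
$(k-b)$-face of $\Delta_{1}$ is a face of $\Delta$ avoiding $x$, so if it is
disjoint from a member of $\cB_{1}$ then it lies in $\cC_{0}$. Together with
the symmetric statement, this gives
$|\cA_{1}||\cB_{1}|\leq|\cC_{0}||\cD_{0}|$, which is \eqref{eq:11}.

\medskip\noindent\emph{Choosing the vertex.}
Summing over all vertices $x$, we have $\sum\alpha=a>0$ and
$\sum\gamma=k-b$.
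\begin{itemize}
\item If $k<a+b$, choose $x$ with $\alpha>\gamma$. Then $\gamma<1$, and
adding \eqref{eq:01} to \eqref{eq:11} gives
$\beta\leq\lambda(1-\gamma)<1-\gamma$.
\item If $k=a+b$, the two sums agree, so we can choose $x$ with $\alpha>0$
and $\alpha\geq\gamma$. By our reduction and Lemma \ref{lem:degree}, we have
$\beta\leq b/k$ and $\gamma\leq a/k$.
\end{itemize}
In both cases
\[
\alpha>0,\qquad\alpha\geq\gamma,\qquad\beta+\gamma\leq1,\qquad
\beta,\gamma<1.
\]
In particular the left side of \eqref{eq:10} is positive, so $\gamma>0$. Now
add $1-\gamma$ times \eqref{eq:10} to $\gamma$ times \eqref{eq:01}:
\[
\lambda\,\gamma(1-\gamma)\;\geq\;\alpha(1-\beta-\gamma)+\beta\gamma
\;\geq\;\gamma(1-\beta-\gamma)+\beta\gamma\;=\;\gamma(1-\gamma).
\]
As $0<\gamma<1$, this gives $\lambda\geq1$, a contradiction.
\end{proof}

\begin{rem}
When $\Delta=\Sigma$ is a simplex and $\cA=\cB$, taking complements turns
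Lemma \ref{lem:product} into the form of Katona's theorem used in \cite{FF}.
The lemma is also a uniform analogue of the inequality
$|\cA||\cB|\leq|\cA-\cB|\,|\cB-\cA|$, where
$\cA-\cB=\{A\setminus B:A\in\cA,\,B\in\cB\}$. That inequality follows from
\cite{AD}, and for $\cA=\cB$ is due to Marica and Sch\"onheim \cite{MS}.
\end{rem}

\section{Main theorem}\label{sec:Main}

\begin{thm}\label{thm:main}
Let $\Delta$ be a near-cone with apex $v$ whose facets all have at least
$2r$ vertices. Then every intersecting family $\cF$ of $r$-faces of $\Delta$
satisfies $|\cF|\leq f_{r-1}(\link_{\Delta}v)$.
\end{thm}

\begin{proof}
Let $L=\link_{\Delta}v$, a complex whose facets all have at least $2r-1$
vertices, and let $\cA$ consist of the members of $\cF$ that avoid $v$. A
set $A\in\cA$ is too small to be a facet of $\Delta$, so $A\cup\{w\}$ is a
face for some $w\notin A$. Replacing $w$ by the apex shows that $A\in L$.

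Let $\cC$ be the family of $(r-1)$-faces of $L$ disjoint from some member of
$\cA$. Since $\cA$ is intersecting, the union of any two of its members has
at most $2r-1$ elements. So Lemma \ref{lem:product} applies with $a=b=r$ and
$k=2r-1$, with both complexes equal to $L$ and both families equal to $\cA$.
It gives $|\cA|^{2}\leq|\cC|^{2}$.

Each of the remaining members of $\cF$ contains $v$ and meets every member
of $\cA$. Removing $v$ from them therefore yields distinct $(r-1)$-faces of
$L$ outside $\cC$. Hence
\[
|\cF|\leq|\cA|+\bigl(f_{r-1}(L)-|\cC|\bigr)\leq f_{r-1}(L).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Woodroofe}]
The link of a facet $\sigma$ is $\{\emptyset\}$, and
$\tilde{H}_{-1}(\{\emptyset\};F)\neq0$. By \eqref{eq:depth} we have
$|\sigma|\geq\depth_{F}\Delta+1\geq2r$, so Theorem \ref{thm:main} applies.
\end{proof}

\section{Applications}\label{sec:Appl}

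Write $\mu(G)$ for the least size of a maximal independent set of a graph
$G$. An isolated vertex can be added to any independent set, and so is an
apex for $I(G)$. Theorem \ref{thm:main} gives:

\begin{cor}\label{cor:graphs}
For every graph $G$ with an isolated vertex, $I(G)$ is $r$-EKR whenever
$2r\leq\mu(G)$.
\end{cor}

This was proved for chordal graphs in \cite{HK}, and for sequentially
Cohen-Macaulay graphs in \cite[Theorem 4.1]{Wood}. Since a maximal
independent set meets every component, Corollary \ref{cor:graphs} also
contains \cite[Proposition 4.3]{Wood}, on graphs with an isolated vertex and
at least $2r$ components.

\begin{example}
Take any two disjoint nonempty graphs $H$ and $H'$, add all edges between
them, and add an isolated vertex $v$ to form $G$. The link of $v$ in $I(G)$
is disconnected, so $\depth_{F}I(G)\leq1$, and Theorem \ref{thm:Woodroofe}
says nothing beyond $r=1$. Corollary \ref{cor:graphs} applies whenever
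$2r\leq1+\min\{\mu(H),\mu(H')\}$.
\end{example}

Lemma \ref{lem:product} also gives information about complexes with no apex.

\begin{cor}\label{cor:cross}
Let $a,b\geq1$, and let $\Delta$ and $\Sigma$ be nonempty complexes whose
facets all have at least $a+b$ vertices. Let $\cA$ be a family of $a$-faces
of $\Delta$ and $\cB$ a family of $b$-faces of $\Sigma$, such that every
member of $\cA$ meets every member of $\cB$. Then
\[
\frac{|\cA|}{f_{a}(\Delta)}+\frac{|\cB|}{f_{b}(\Sigma)}\leq1.
\]
\end{cor}

\begin{proof}
Take $k=a+b$ in Lemma \ref{lem:product}. No member of $\cB$ lies in $\cD$,
so $|\cD|\leq f_{b}(\Sigma)-|\cB|$. Substitute this into the first
inequality of \eqref{eq:full}.
\end{proof}

\section{Further questions}\label{sec:Questions}

The full conjectures in \cite{HT} and \cite{Borg} include a uniqueness
statement, which we have not addressed: when all facets have more than $2r$
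vertices, the members of a largest intersecting family of $r$-faces should
share a vertex. Bulavka and Woodroofe \cite{BW} proved this for near-cones
of depth at least $2r$. Can a study of equality in Lemma \ref{lem:product}
remove the depth hypothesis there as well?

For an arbitrary complex as in Conjecture \ref{con:HTB}, Corollary
\ref{cor:cross} shows that an intersecting family contains at most half of
the $r$-faces. The conjecture would replace one half by the largest
proportion of $r$-faces through a vertex. Is there a version of Lemma
\ref{lem:product} that achieves this when no apex is available?

\end{document}
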